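\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,dsfont,hyperref}
\allowdisplaybreaks[1]
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\ps}[1]{\langle #1\rangle}

\title{The dipolar Gross-Pitaevskii energy in the full range of scalings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ bosons in a trap in $\R^3$, with a pair interaction $N^{3\beta-1}w(N^\beta x)$ that changes sign and has a dipolar tail. We prove that the ground state energy and the ground states are described for large $N$ by the dipolar Gross-Pitaevskii functional, for all $0<\beta<1$ if $w$ is superstable, and for $0<\beta<3/5$ if $w$ is only classically stable. The exponent $3/5$ is optimal. In the Gross-Pitaevskii regime $\beta=1$ we obtain the same convergence, with a contact term given by a scattering length, whenever $w$ is strictly below the threshold for binding finitely many particles. Above that threshold the gas collapses.
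\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dilute Bose gas at very low temperature forms a Bose-Einstein condensate, whose shape is predicted by Gross-Pitaevskii (GP) theory. For repulsive interactions of short range, this prediction was derived from the Schr\"odinger equation by Lieb, Seiringer and Yngvason \cite{LSY,LS}, see also \cite{NRS}. Condensates of magnetic atoms \cite{Lahaye} fall outside these works. The potential between two aligned dipoles,
\[
K_{dip}(x)=\frac{1-3x_3^2/|x|^2}{|x|^3},
\]
is attractive in some directions and is not integrable at infinity. Such gases are modeled by the functional
\[
\mathcal{E}_{GP}^{a,b}(u)=\ps{u,hu}+\frac a2\int_{\R^3}|u|^4+\frac b2\int_{\R^3}(K\star|u|^2)|u|^2,\qquad h=(-i\nabla+A)^2+V,
\]
in which $V$ is the trap, $A$ is a vector potential, and $K$ is $K_{dip}$ or a similar kernel. We write $e_{GP}(a,b)$ for its infimum over $\|u\|_2=1$.

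The question is whether this model follows from the Hamiltonian
\[
H_N=\sum_{j=1}^Nh_j+\frac1{N-1}\sum_{1\le i<j\le N}w_N(x_i-x_j),\qquad w_N(x)=N^{3\beta}w(N^\beta x),
\]
on $\bigotimes_s^NL^2(\R^3)$, when $w$ behaves like $bK$ at infinity. Let $e_N=N^{-1}\inf\sigma(H_N)$. The gas is dilute for $\beta>1/3$, and $\beta=1$ is the Gross-Pitaevskii regime, where the two-body scattering process contributes to the leading order.

Triay \cite{Triay}, building on works of Lewin, Nam and Rougerie \cite{LNR14,LNR16,LNR17}, proved that $e_N\to e_{GP}(a,b)$ for classically stable $w$ and $0<\beta<1/3+s/(45+42s)$, where $V$ grows at least like $|x|^s$. He reached $\beta<2/3$ conditionally on stability of the second kind, and conjectured the result for $\beta<1$, possibly with more assumptions on $w$. Nam and Rougerie \cite[Remark 2.4]{NR} indicated the range $\beta<9/26$ for every $s$. Both unconditional ranges stop before $5/14$. Much more is known about stability in two dimensions \cite{NR,JV} or in the presence of a three-body repulsion \cite{TV}. Short range potentials with a small negative part were treated by Lee \cite{Lee} and Yin \cite{Yin} in the thermodynamic limit, and by Jeblick and Pickl \cite{JP} for the dynamics. The derivation of the dipolar GP functional is listed as open in the recent paper \cite{RT}.

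In this paper we prove that
\[
\boxed{\lim_{N\to\infty}e_N=\begin{cases}
e_{GP}(a,b)&\text{if }0<\beta<3/5\text{ and $w$ is classically stable},\\
e_{GP}(a,b)&\text{if }0<\beta<1\text{ and $w$ is superstable},\\
e_{GP}(8\pi\ga,b)&\text{if }\beta=1\text{ and }\lambda_c(w)>1.
\end{cases}}
\]
Here $a$ is the integral of the short range part of $w$, $\ga$ is a scattering length, and $\lambda_c(w)$ is the coupling constant at which $\lambda w$ starts to bind particles. The first line can fail at $\beta=3/5$. The second one proves Triay's conjecture, and we show that an additional assumption is indeed necessary, even for $K=K_{dip}$. The third line always fails when $\lambda_c(w)<1$.

Section \ref{sec:results} contains the statements, and Section \ref{sec:proof} the proofs of the three theorems. In Appendix \ref{app:weak} we prove the absence of bound states at weak coupling. The examples of collapse are in Appendix \ref{app:sharp}.

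\section{Main results}\label{sec:results}

\subsection{Assumptions and scattering length}

Our standing assumptions are those of \cite[Theorem 5]{Triay}, apart from stability. We take $A\in L^2_{loc}$ and $0\le V\in L^1_{loc}$ with $V\ge C^{-1}(|A|^2+|x|^s)-C$ for some $s>0$. The kernel is $K(x)=\Omega(x/|x|)|x|^{-3}$, where $\Omega\in L^2(\mathbb S^2)$ is real, even and has mean zero. The potential $w$ is real and even, and for some $b\in\R$ and $R>0$,
\[
w_0:=w-b\one_{|x|>R}K\in L^1(\R^3)\cap L^2(\R^3),\qquad a:=\int_{\R^3}w_0 .
\]

Given $x_1,\dots,x_n\in\R^3$ and $z\in\mathbb Z^3$, let $n_z$ be the number of points in the cube $z+[0,1)^3$. The potential is \emph{superstable} \cite{Ruelle} if there are $c,C>0$ such that
\begin{equation}\label{eq:super}
\sum_{1\le i<j\le n}w(x_i-x_j)\ge c\sum_{z\in\mathbb Z^3}n_z^2-Cn
\end{equation}
for all $n$ and all configurations. It is \emph{classically stable} if \eqref{eq:super} holds with $c=0$. A classically stable potential becomes superstable after adding $\eta\one_{|x|\le\eta}$, however small $\eta>0$ is. The \emph{binding threshold} is
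\[
\lambda_c(w):=\sup\Big\{\lambda\ge0:\ \sum_{j=1}^n-\Delta_j+\lambda\sum_{i<j}w(x_i-x_j)\ge0\text{ on }L^2(\R^{3n})\text{ for all }n\ge2\Big\}.
\]
When $\lambda_c(w)>1$ we define the scattering length $\ga$ by
\begin{equation}\label{eq:scat}
8\pi\ga:=a+\inf_{\varphi\in\dot H^1(\R^3,\R)}\int_{\R^3}\big(2|\nabla\varphi|^2+w\varphi^2-2w\varphi\big).
\end{equation}
The infimum is finite by Lemma \ref{lem:scat} below. For $b=0$ this is the usual formula $8\pi\ga=\inf\int(2|\nabla\varphi|^2+w(1-\varphi)^2)$.

\subsection{Convergence of the energy and of the ground states}

\begin{theo}[Convergence of the energy for $\beta<1$]\label{th:nls}
Assume that
\begin{itemize}
\item[i)] $w$ is classically stable and $0<\beta<3/5$, or that
\item[ii)] $w$ is superstable and $0<\beta<1$.
\end{itemize}
Then $a+b\widehat K\ge0$ and
\[
\boxed{\lim_{N\to\infty}e_N=e_{GP}(a,b).}
\]
\end{theo}

\begin{theo}[The Gross-Pitaevskii regime]\label{th:gp}
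Let $\beta=1$. If $\lambda_c(w)>1$, then $8\pi\ga+b\widehat K\ge0$ and
\[
\boxed{\lim_{N\to\infty}e_N=e_{GP}(8\pi\ga,b).}
\]
If $\lambda_c(w)<1$, then $e_N\le-cN$ for some $c>0$ and all large $N$.
\end{theo}

Thus the dipolar tail contributes to the scattering length, while its own coefficient $b$ is not renormalized. This agrees with the pseudopotential of Yi and You \cite{YY}.

For the states we use the density matrices $\gamma^{(k)}_\Psi=\tr_{k+1\to N}|\Psi\rangle\langle\Psi|$.

\begin{theo}[Convergence of states]\label{th:states}
Assume the hypotheses of Theorem \ref{th:nls}, or that $\beta=1$ and $\lambda_c(w)>1$. Let $\Psi_N$ be normalized, with $\ps{\Psi_N,H_N\Psi_N}=Ne_N+o(N)$. Then there is a probability measure $\mu$ on the set of minimizers of the limiting GP functional such that, along a subsequence,
\begin{equation}\label{eq:deF}
\gamma^{(k)}_{\Psi_N}\to\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mu(u)\quad\text{in trace norm, for all }k\ge1 .
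\end{equation}
\end{theo}

The condition $\lambda_c(w)>1$ involves all particle numbers at once. The next result shows that dipolar potentials can satisfy it. We write $\ps{x}=(1+|x|^2)^{1/2}$.

\begin{prop}[No bound states at weak coupling]\label{prop:weak}
Suppose that $w\ge v$, where $v$ is even, superstable and $|v(x)|\le C\ps{x}^{-3}$. Then $\lambda_c(w)>0$.
\end{prop}

For example, let $w=w_++b\one_{|x|>R}K_{dip}$, where $0\le w_+\in L^1\cap L^2$ is even and $w_+\ge\eta\one_{|x|\le\eta}$ for some $\eta>0$. Then $\lambda_c(w)>1$ as soon as $|b|$ is smaller than a constant depending only on $\eta$ and $R$. To see this, put $K_R=\one_{|x|>R}K_{dip}$ and take an even probability density $\zeta\in C_c^\infty$. Since $\widehat{K_R}$ is bounded and $K_R-K_R\star\zeta\star\zeta=O(\ps{x}^{-4})$, we have $|\sum_{i,j}K_R(x_i-x_j)|\le C\sum_zn_z^2$. Hence $v_\pm=M\one_{|x|\le\eta}\pm K_R$ is superstable for large $M$, and $\lambda_c(w)\ge|b|^{-1}\min_\pm\lambda_c(v_\pm)$ when $0<M|b|\le\eta$.

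Finally, classical stability alone does not give all $\beta<1$. One of our two examples is the potential of \cite[Appendix A]{Triay},
\[
w_{dip}(x)=2Y(x)-Y(x+e_3)-Y(x-e_3),\qquad Y(x)=\frac{1-e^{-|x|}}{|x|},\quad e_3=(0,0,1).
\]
It is shown there that $w_{dip}$ is classically stable and satisfies the standing assumptions with $K=K_{dip}$, $b=1$ and $a=4\pi/3$, and that
\begin{equation}\label{eq:wdip}
\widehat{w_{dip}}(k)=\frac{8\pi(1-\cos k_3)}{|k|^2(1+|k|^2)} .
\end{equation}

\begin{prop}[Optimal exponents]\label{prop:sharp}
i) Let $w=-g\Delta e^{-|x|^2}$ with $g>0$, which is of positive type, hence classically stable. If $3/5<\beta<1$, or if $\beta=3/5$ and $g$ is large enough, then $e_N\le-cN^{3\beta-1}$ for large $N$.

ii) Let $w=w_{dip}$. The conclusions of Theorems \ref{th:nls} and \ref{th:states} hold for $0<\beta<2/3$. If $2/3<\beta<1$, then $e_N\le-cN^{3\beta-1}$ for large $N$.
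\end{prop}

Note that the first example has $b=0$. We do not treat the borderline cases $\lambda_c(w)=1$ in Theorem \ref{th:gp} and $\beta=2/3$ in Proposition \ref{prop:sharp} ii).

The proof has two independent parts. To obtain stability we condition $|\Psi|^2$ on the positions of some particles, which makes the others almost pairwise independent. This device is known for the mutual information \cite{Montanari,RaTa}, and it underlies the de Finetti theorem of Brand\~ao and Harrow \cite{BH} used in \cite{NR}. We apply it to the kinetic energy instead. To deduce convergence from stability we split the wave function according to its total one-body energy, and complete a square with the full Hamiltonian. This is in the spirit of the Schur complement arguments of \cite{BBCO,Brooks} for repulsive potentials, with the positivity of $H_N$ replacing that of $w$.

\section{Proof of Theorems \ref{th:nls}, \ref{th:gp} and \ref{th:states}}\label{sec:proof}

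\subsection{Preliminaries}

After adding a constant we may assume that $V\ge1$. We set
\[
T=\sum_{j=1}^Nh_j,\qquad W[f]=\frac1{N-1}\sum_{i<j}f_N(x_i-x_j),\qquad f_N=N^{3\beta}f(N^\beta\cdot),
\]
so that $H_N=T+W[w]$. We also write $D_f(\rho,\rho')=\iint f(x-y)\rho(x)\rho'(y)\,dx\,dy$, $D_f(\rho)=D_f(\rho,\rho)$ and
\[
\|\rho\|_*^2=\sum_{z\in\mathbb Z^3}\Big(\int_{z+[0,1)^3}\rho\Big)^2 .
\]
We use the following known facts.
\begin{itemize}
\item[(F1)] The operator $h\ge1$ has compact resolvent and $C_0^{-1}(1-\Delta)\le h\le C_0(-\Delta+V)$ \cite[Lemma 3]{Triay}. By the diamagnetic inequality, $\|e^{-th}\|_{L^2\to L^\infty}\le Ct^{-3/4}$.
\item[(F2)] We have $w\in L^{6/5}\cap L^2$, $\widehat w\in L^\infty$, and $\widehat w(\eps k)\to a+b\widehat K(k)$ as $\eps\to0$ for $k\neq0$. Convolution with $w$ is bounded on $L^p$ for $1<p<\infty$. See \cite[Chapter 4]{Duo} and \cite[Lemmas 10 and 11]{Triay}.
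\item[(F3)] If $e_{GP}(a',b)>-\infty$, then $a'+b\widehat K\ge0$ \cite[Theorem 1]{Triay}. For $b=0$ this follows by scaling.
\item[(F4)] (Quantum de Finetti theorem, see \cite{LNR14}.) If $\Psi_N$ is symmetric and $\ps{\Psi_N,T\Psi_N}\le CN$, then \eqref{eq:deF} holds along a subsequence, with a positive measure on the unit sphere of $L^2(\R^3)$ of mass $\lim\|\Psi_N\|^2$.
\end{itemize}
We also use the convexity of $P\mapsto\int|\nabla\sqrt P|^2$, which implies that averaging or taking marginals lowers the kinetic energy. Finally, integrating \eqref{eq:super} over $n$ independent points and letting $n\to\infty$ gives, with the same $c\ge0$,
\begin{equation}\label{eq:hartree}
D_w(\rho)\ge2c\|\rho\|_*^2\qquad\text{for }0\le\rho\in L^1\cap L^2 .
\end{equation}

\subsection{Stability of the second kind}

\begin{prop}[Lower bound on the interaction]\label{prop:stab}
Let $\beta_0=3/5$ if $w$ is classically stable, and $\beta_0=1$ if $w$ is superstable. For all $\eps>0$, $N\ge4$ and all normalized symmetric $\Psi\in H^1(\R^{3N})$,
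\begin{equation}\label{eq:stab}
\ps{\Psi,w(x_1-x_2)\Psi}\ge-C_\eps N^{\eps-\beta_0}\|\nabla_1\Psi\|^2-C_\eps N^{-3}.
\end{equation}
\end{prop}

\subsubsection{Conditioning on some of the particles}

\begin{lem}[A martingale inequality]\label{lem:mart}
Let $(\sigma_k,v_k)_{0\le k\le m}$ be a bounded martingale with values in $[\theta,\Theta]\times\R^3$, where $\theta>0$. Then
\[
\sum_{k<m}\E\Big|\frac{v_{k+1}}{\sqrt{\sigma_{k+1}}}-\frac{v_k}{\sqrt{\sigma_k}}\Big|^2\le\Big(2+8\log\frac\Theta\theta\Big)\,\E\frac{|v_m|^2}{\sigma_m}.
\]
\end{lem}

\begin{proof}
The ratio $s_k=v_k/\sigma_k$ is a martingale for the finite measure $\E'[\,\cdot\,]=\E[\sigma_m\,\cdot\,]$. The difference to be estimated equals
\[
\sqrt{\sigma_{k+1}}\,(s_{k+1}-s_k)+(\sqrt{\sigma_{k+1}}-\sqrt{\sigma_k})\,s_k .
\]
For the first term, $\sum_k\E'|s_{k+1}-s_k|^2\le\E'|s_m|^2$. For the second, put $S_k=\max_{j\le k}|s_j|^2$ and $S_{-1}=0$. The inequality $(\sqrt x-\sqrt y)^2\le x\log(x/y)-x+y$ and a summation by parts give
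\[
\sum_{k<m}\E\big[(\sqrt{\sigma_{k+1}}-\sqrt{\sigma_k})^2S_k\big]\le\sum_{k<m}\E'\Big[S_k\log\frac{\sigma_{k+1}}{\sigma_k}\Big]=\E'\sum_{k<m}(S_k-S_{k-1})\log\frac{\sigma_m}{\sigma_k}\le\log\frac\Theta\theta\ \E'S_m .
\]
By Doob's inequality, $\E'S_m\le4\E'|s_m|^2=4\E[|v_m|^2/\sigma_m]$.
\end{proof}

\begin{lem}[Almost independent pairs]\label{lem:cond}
Let $\Psi$ be as in Proposition \ref{prop:stab} and $\tau=\|\nabla_1\Psi\|^2$. The two-particle marginal of $|\Psi|^2$ can be written $\E\rho^{(2)}$, where the random density $\rho^{(2)}$ is the two-particle marginal of a symmetric probability density of at least $N/2$ particles, and has the following properties. Let $\rho$ be its one-particle marginal and $t=\|\nabla\sqrt\rho\|_2^2$. There is a random variable $\delta\ge t/N$ such that
\begin{equation}\label{eq:means}
\E t\le\tau,\qquad\E\delta\le C\tau\,\frac{\log N}N,
\end{equation}
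and almost surely, for all Borel sets $O\subset\R^3$ and Borel functions $|\chi|\le2$,
\begin{equation}\label{eq:cov}
\Big|\iint w(x-y)\chi(x)\one_O(y)\big(\rho^{(2)}-\rho\otimes\rho\big)\Big|\le C\big(D_U(\rho,\one_O\rho)\,\delta\big)^{1/2}+C\delta+CN^{-3}.
\end{equation}
Here $U\ge0$ is a deterministic function with $\|U\|_1\le C$.
\end{lem}

\begin{proof}
Let $(X_1,\dots,X_N)$ have law $|\Psi|^2$, and let $\rho_k$ be the conditional density of $X_N$ given $\mathcal F_k=\sigma(X_1,\dots,X_k)$. By convexity, $t_k=\|\nabla\sqrt{\rho_k}\|_2^2$ satisfies $\E t_k\le\tau$. Take a smooth even probability density $\zeta\le CN^6$ supported in $\{|x|\le N^{-2}\}$, and set
\[
\sigma_k=N^{-3}+\zeta\star\rho_k,\qquad\xi_k=\sqrt{\sigma_{k+1}}-\sqrt{\sigma_k}\in H^1(\R^3).
\]
For each $x$, the pair $(\sigma_k(x),\nabla\sigma_k(x))$ is a bounded martingale. Lemma \ref{lem:mart}, integrated in $x$, gives $\sum_{k<N/2}\E\|\nabla\xi_k\|_2^2\le C\tau\log N$. We fix $k<N/2$ for which the summand is smallest. Let $\rho^{(2)}$ be the conditional density of $(X_N,X_{k+1})$ given $\mathcal F_k$, so that $\rho=\rho_k$, and let
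\[
\delta=\E\big[\|\nabla\xi_k\|_2^2+(t_k+t_{k+1})/N\,\big|\,\mathcal F_k\big].
\]
Then \eqref{eq:means} holds.

For real $u\in H^1$ we have $\|u^2-u^2(\cdot+z)\|_2\le2\|u\|_6\|u-u(\cdot+z)\|_3\le C|z|^{1/2}\|\nabla u\|_2^2$. Hence $\|\rho_j-\zeta\star\rho_j\|_2\le Ct_j/N$. Moreover $\zeta\star(\rho_{k+1}-\rho_k)=2\sqrt{\sigma_k}\,\xi_k+\xi_k^2$. We apply H\"older's inequality with exponents $3,2,6$ to the product $|w|^{2/5}\cdot|w|^{3/5}\sqrt{\sigma_k}\cdot|\xi_k|$, and with exponents $3/2,3$ to $|w|\cdot\xi_k^2$. Together with Sobolev's inequality this yields, for every $y$,
\[
\int|w(x-y)|\,|\rho_{k+1}-\rho_k|(x)\,dx\le C\big(|w|^{6/5}\star\sigma_k\big)(y)^{1/2}\|\nabla\xi_k\|_2+C\|\nabla\xi_k\|_2^2+C\frac{t_k+t_{k+1}}N .
\]
Now take $y=X_{k+1}$, whose conditional density is $\rho$, multiply by $\one_O(y)$, and take the expectation given $\mathcal F_k$. The Cauchy-Schwarz inequality gives \eqref{eq:cov} with $U=|w|^{6/5}\star\zeta$.
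\end{proof}

\subsubsection{Proof of Proposition \ref{prop:stab}}
Put $J=\iint w(x-y)\rho^{(2)}$, so that the left side of \eqref{eq:stab} is $\E J$. We bound $J$ for each realization.

\subsubsection*{The classically stable case.}
Stability, applied to the particles of which $\rho^{(2)}$ is a marginal, gives the first bound below. The second one is \eqref{eq:cov} with $O=\R^3$ and $\chi=1$:
\begin{equation}\label{eq:two}
J\ge-C/N,\qquad J\ge D_w(\rho)-C\|\rho\|_2\,\delta^{1/2}-C\delta-CN^{-3}.
\end{equation}
We have $D_w(\rho)\ge0$, $\|\rho\|_2\le Ct^{3/4}$ and $\min(N^{-1},t^{3/4}\delta^{1/2})\le N^{-1/5}t^{3/5}\delta^{2/5}$. Therefore
\[
J\ge-CN^{-1/5}t^{3/5}\delta^{2/5}-C\delta-CN^{-3}.
\]
By H\"older's inequality and \eqref{eq:means}, $\E J\ge-CN^{-3/5}(\log N)^{2/5}\tau-CN^{-3}$.

\subsubsection*{The superstable case.}
Let $\bar\rho$ be the average of $\rho$ on each cube $z+[0,1)^3$. Write $\rho=\rho'+\rho''$ with $\rho'=\rho\one(\rho\le4\bar\rho)$. On each cube, $\rho''$ is at most four times the square of the deviation of $\sqrt\rho$ from its mean. By the Poincar\'e-Sobolev inequality,
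\[
\|\rho'\|_2\le4\|\rho\|_*,\qquad\|\rho''\|_q\le Ct\quad(1\le q\le3).
\]
Let $M\ge2$, $p\ge2$, and $O=\{\rho\le\kappa\}$ with a level $\kappa\in[M/N,M^2/N]$ to be chosen. Note that $\kappa t\le M^2\delta$, that $\|\one_O\rho''\|_2^2\le C\kappa t$, and that $\|\one_O\rho\|_p\le\kappa^{1-1/p}$.

We apply \eqref{eq:super} to the particles lying in $O^c$. With Jensen's inequality, this gives
\begin{equation}\label{eq:high}
\iint_{O^c\times O^c}w\rho^{(2)}\ge2c\|\one_{O^c}\rho\|_*^2-\frac CN\int_{O^c}\rho\ge2c\|\one_{O^c}\rho\|_*^2-\frac CM\|\rho\|_*^2-C\delta .
\end{equation}
By symmetry, the rest of $J$ equals $\iint w(x-y)(2-\one_O(x))\one_O(y)\rho^{(2)}$. Splitting $\rho=\rho'+\rho''$ shows that $D_U(\rho,\one_O\rho)\le C\|\rho\|_*^2+C\kappa t$. So by \eqref{eq:cov} and \eqref{eq:hartree}, the rest of $J$ is at least
\begin{equation}\label{eq:low}
2c\|\one_O\rho\|_*^2+2D_w(\one_O\rho,\one_{O^c}\rho)-C\|\rho\|_*\delta^{1/2}-CM\delta-CN^{-3}.
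\end{equation}
The cross term has three parts, which we estimate by (F2):
\begin{align*}
|D_w(\one_O\rho,\one_{O^c}\rho'')|&\le C_p\kappa^{1-1/p}t\le C_pM^2N^{1/p}\delta,\\
|D_w(\one_O\rho'',\one_{O^c}\rho')|&\le CM\delta^{1/2}\|\rho\|_*,\\
|D_w(\one_O\rho',\one_{O^c}\rho')|&\le C\|\one_O\rho'\|_3\|\one_{O^c}\rho'\|_{3/2}\le C\Big(\kappa^{-1}\int_O(\rho')^3+\kappa^{1/2}\int_{O^c}(\rho')^{3/2}\Big).
\end{align*}
The integral of the last bracket against $d\kappa/\kappa$ over $(0,\infty)$ is $3\|\rho'\|_2^2$. We can thus choose $\kappa\in[M/N,M^2/N]$ for which the bracket is at most $C\|\rho\|_*^2/\log M$.

The positive terms in \eqref{eq:high} and \eqref{eq:low} add up to at least $c\|\rho\|_*^2$. For $M$ large, depending only on $w$, they absorb all the terms involving $\|\rho\|_*$, and we are left with $J\ge-C_pN^{1/p}\delta-CN^{-3}$. Taking the expectation, with $p$ large, proves \eqref{eq:stab}. \qed

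\subsection{From stability to Gross-Pitaevskii theory}

Put $\bar a=a$ if $\beta<1$ and $\bar a=8\pi\ga$ if $\beta=1$.

\begin{prop}[Stability implies convergence]\label{prop:conv}
Let $0<\beta\le1$, with $\lambda_c(w)>1$ if $\beta=1$. Assume that for some $\eps>0$ and all large $N$,
\begin{equation}\label{eq:second}
H_N\ge\eps T-CN .
\end{equation}
Then $\bar a+b\widehat K\ge0$, $e_N\to e_{GP}(\bar a,b)$, and the conclusion of Theorem \ref{th:states} holds.
\end{prop}

\subsubsection{Few-body operators on states of low energy}

Let $\mathcal W$ be the set of real even $f\in L^{6/5}\cap L^2$ with $\widehat f\in L^\infty$. Viewing $f$ as the multiplication by $f(x_1-x_2)$, we have
\begin{equation}\label{eq:2body}
\begin{gathered}
\|(h_1h_2)^{-2/5}f(h_1h_2)^{-2/5}\|\le C\|\widehat f\|_\infty,\\
\|f(h_1h_2)^{-1/2}\|\le C\|f\|_2,\qquad\|h_2^{-1/2}f(h_1h_2)^{-1/2}\|\le C\|f\|_{6/5}.
\end{gathered}
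\end{equation}
The first bound is \cite[Lemma 12]{Triay}. It follows from (F1) and the Cauchy-Schwarz inequality in Fourier space, since $\sup_p\int\ps{q}^{-8/5}\ps{p-q}^{-8/5}dq<\infty$. The same argument applied to $|f|^2\in L^1$ gives the second bound. For the third, write $|f|=|f|^{2/5}|f|^{3/5}$, and use Sobolev's inequality for the first factor and the second bound for the other one.

For $f_N$, the three right sides are of order $1$, $N^{3\beta/2}$ and $N^{\beta/2}$. With $P_L=\one(h_1+h_2\le L)$, the first bound also gives
\begin{equation}\label{eq:PL}
\|(h_1h_2)^{-1/2}(f_N-P_Lf_NP_L)(h_1h_2)^{-1/2}\|\le CL^{-1/10}\|\widehat f\|_\infty .
\end{equation}

Fix $\Lambda\ge2$, and let $\mathfrak L$ be the range of $\one(T\le\Lambda N)$ in the symmetric space. We define
\[
m=\min(h,N),\qquad G=h^{-1/2}\one(h\le\Lambda N),\qquad\|\Xi\|_T^2=N^{-1}\ps{\Xi,T\Xi}.
\]
In what follows $N$ is large, $\Phi\in\mathfrak L$, and $\Xi$ is any symmetric function with $\|\Xi\|_T<\infty$. The next lemma shows that, when paired with $\Phi$, the function $\Xi$ behaves as if it had higher moments.

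\begin{lem}[Gain of moments]\label{lem:few}
Let $1\le i\le k\le4$. Let $X$ act on the first $k$ variables, with $XG_1\cdots G_k$ bounded, and put $B=h_i\prod_{j\le k,\,j\ne i}m_j$. Then
\[
|\ps{\Xi,X\Phi}|\le C_\Lambda\|B^{-1/2}XG_1\cdots G_k\|\,\|\Xi\|_T\|\Phi\| .
\]
\end{lem}

\begin{proof}
Let $\mathcal M=\sum_{j=1}^Nm_j$ and $\Pi=\one(\mathcal M\le(\Lambda+k)N)$. The operator $X$ preserves the spectral subspace $\{\sum_{j>k}h_j\le\Lambda N\}$, which contains $\Phi$. Since $m_j\le N$, this subspace lies in the range of $\Pi$. Therefore $\ps{\Xi,X\Phi}=\ps{\Pi\Xi,X\Phi}$. Both $\Pi\Xi$ and $\Phi$ are symmetric, so
\[
\|B^{1/2}\Pi\Xi\|^2\le CN^{-k}\ps{\Pi\Xi,T\mathcal M^{k-1}\Pi\Xi}\le C_\Lambda\|\Xi\|_T^2,
\]
and likewise $\|(h_1\cdots h_k)^{1/2}\Phi\|^2\le CN^{-k}\ps{\Phi,T^k\Phi}\le C_\Lambda\|\Phi\|^2$. We conclude by writing $\Phi=G_1\cdots G_k(h_1\cdots h_k)^{1/2}\Phi$.
\end{proof}

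Since $m^{-1}\le h^{-1}+N^{-1}$, a two-body operator $X$ satisfies
\begin{equation}\label{eq:mh}
\|(m_1h_2)^{-1/2}XG_1G_2\|\le\|(h_1h_2)^{-1/2}XG_1G_2\|+N^{-1/2}\|h_2^{-1/2}XG_1G_2\| .
\end{equation}
For $X=f_N$ or $X=P_Lf_NP_L$ with $f\in\mathcal W$, this is bounded uniformly in $N$ and $L$, by \eqref{eq:2body} and because $\beta\le1$. In particular,
\begin{equation}\label{eq:W}
|\ps{\Xi,W[f]\Phi}|\le C_{\Lambda,f}N\|\Xi\|_T\|\Phi\| .
\end{equation}

For real even $f$ with $f-w\in L^1\cap L^2$ we put $a(f)=a+\int(f-w)$.

\begin{lem}[Limit on states of low energy]\label{lem:limit}
Let $\Phi_N\in\mathfrak L$, with $\|\Phi_N\|\le1$, satisfy \eqref{eq:deF} with a measure $\nu$. Then $\int\ps{u,hu}^2d\nu\le C_\Lambda$, and for $f$ as above,
\[
\lim_{N\to\infty}\frac{\ps{\Phi_N,W[f]\Phi_N}}N=\frac12\int\Big(a(f)\int|u|^4+b\int(K\star|u|^2)|u|^2\Big)d\nu(u).
\]
\end{lem}

\begin{proof}
Let $\gamma_N=\gamma^{(2)}_{\Phi_N}$, with limit $\gamma$. We have $\tr(h_1h_2\gamma_N)\le C_\Lambda$, and the same holds for $\gamma$ by Fatou's lemma. By \eqref{eq:PL}, $|\tr f_N(\gamma_N-\gamma)|\le CL^{-1/10}+C_L\tr|\gamma_N-\gamma|$ for every $L$, so this quantity tends to zero. Finally, $\tr f_N\gamma=\int D_{f_N}(|u|^2)\,d\nu$ converges by (F2) and dominated convergence in Fourier space.
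\end{proof}

\subsubsection{Pair correlations for $\beta=1$}

For real even $\varphi\in C_c^\infty(\R^3)$ we define
\[
r=w(1-\varphi)+2\Delta\varphi\in\mathcal W,\qquad F=\sum_{i<j}\varphi\big(N(x_i-x_j)\big).
\]

\begin{lem}[Approximate scattering solutions]\label{lem:scat}
If $\lambda_c(w)>1$, then $\ga$ is finite, and there is a sequence of such functions $\varphi$ along which $\|r\|_{6/5}\to0$ and $a\big((1\pm\varphi)r\big)\to8\pi\ga$.
\end{lem}

\begin{proof}
The case $n=2$ in the definition of $\lambda_c$ gives $-2\Delta+w\ge c(-\Delta)$ with $c>0$. As $w\in L^{6/5}\cap L^{3/2}$, the problem \eqref{eq:scat} has a unique minimizer $\varphi_*$. It is even, it solves $-2\Delta\varphi_*=w(1-\varphi_*)\in L^{6/5}$, and $8\pi\ga=a-\int w\varphi_*$.

The space $\Delta C_c^\infty$ is dense in $L^{6/5}$, because a harmonic function in $L^6$ vanishes. So we can choose even $\varphi$ with $\Delta\varphi\to\Delta\varphi_*$ in $L^{6/5}$. Then $\varphi\to\varphi_*$ in $\dot H^1\subset L^6$, hence $r\to0$ in $L^{6/5}$. Finally, $a((1\pm\varphi)r)=a-\int w\varphi\pm\int\varphi r\to8\pi\ga$.
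\end{proof}

\begin{lem}[Replacing $w$ by $r$]\label{lem:corr}
Let $\beta=1$ and $f\in\mathcal W$. With constants depending on $\Lambda$, $\varphi$ and $f$,
\begin{gather}
|\ps{\Xi,(FW[f]-W[\varphi f])\Phi}|\le CN^{3/4}\|\Xi\|_T\|\Phi\|,\label{eq:FW}\\
|\ps{\Xi,H_N(1-F)\Phi}-\ps{\Xi,(T+W[r])\Phi}|\le CN^{3/4}\|\Xi\|_T\|\Phi\|,\label{eq:HF}\\
|\ps{\Xi,FT\Phi}|\le C\|\Xi\|_T\|\Phi\|,\qquad\|F\Phi\|_T+N^{1/2}\|F\Phi\|\le C\|\Phi\|.\label{eq:F}
\end{gather}
\end{lem}

\begin{proof}
By (F1), $\|\one(h\le E)\|_{L^2\to L^\infty}\le CE^{3/4}$. Summing over dyadic values of $E$ gives $\|G\|_{L^2\to L^\infty}\le CN^{1/4}$. Let $\chi\in C_c^\infty$ and $\chi_{ij}=\chi(N(x_i-x_j))$. Working at fixed $x_i$, and using that $h^{-1/2}$ maps $L^{6/5}$ to $L^2$, we obtain
\begin{equation}\label{eq:1body}
\|\chi_{ij}G_j\|\le CN^{-5/4},\qquad\|h_j^{-1/2}\chi_{ij}G_j\|\le CN^{-9/4},\qquad\|m_j^{-1/2}\chi_{ij}G_j\|\le CN^{-7/4}.
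\end{equation}
The third bound follows from the first two.

In the product $FW[f]$, the terms in which the two pairs coincide add up to $W[\varphi f]$. By symmetry, the other terms contribute at most
\[
CN^2|\ps{\Xi,\varphi_{13}f_N(x_1-x_2)\Phi}|+C|\ps{\Xi,\varphi_N(x_3-x_4)f_N(x_1-x_2)\Phi}| .
\]
We apply Lemma \ref{lem:few} with $i=2$. For the three-body term, the operator norm is at most
\[
\|m_3^{-1/2}\varphi_{13}G_3\|\,\|h_2^{-1/2}f_NG_1G_2\|\le CN^{-7/4}N^{1/2}.
\]
For the four-body term, it is at most
\[
\|(m_3m_4)^{-1/2}\varphi_NG_3G_4\|\,\|(m_1h_2)^{-1/2}f_NG_1G_2\|\le CN^{1/2},
\]
where we used $(m_3m_4)^{-1}\le(h_3^{-1}+N^{-1})(h_4^{-1}+N^{-1})$, \eqref{eq:2body} and \eqref{eq:mh}. This proves \eqref{eq:FW}.

Since $F=N^{-3}(N-1)W[\varphi]$, the bound \eqref{eq:W} gives
\begin{equation}\label{eq:Fsmall}
|\ps{\Xi,F\Phi}|\le CN^{-1}\|\Xi\|_T\|\Phi\| .
\end{equation}
Applied to $T\Phi\in\mathfrak L$, this is the first part of \eqref{eq:F}. Next, with $p^A=-i\nabla+A$,
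\[
TF\Phi=FT\Phi-2\,\frac{N-1}NW[\Delta\varphi]\Phi-2iN\sum_{j\ne l}(\nabla\varphi)_{jl}\cdot p_j^A\Phi .
\]
By \eqref{eq:1body}, $\|h_2^{-1/2}(\nabla\varphi)_{12}\cdot p_1^AG_1G_2\|\le CN^{-9/4}$. Hence Lemma \ref{lem:few} and \eqref{eq:W} give
\begin{equation}\label{eq:TF}
|\ps{\Xi,(TF+2W[\Delta\varphi])\Phi}|\le CN^{3/4}\|\Xi\|_T\|\Phi\| .
\end{equation}
Adding \eqref{eq:FW} with $f=w$ proves \eqref{eq:HF}. Finally we take $\Xi=F\Phi$, which is in the form domain because $F$ is bounded and Lipschitz. Then \eqref{eq:TF} and \eqref{eq:W} give $\|F\Phi\|_T\le C\|\Phi\|$, and \eqref{eq:Fsmall} gives $\|F\Phi\|^2\le CN^{-1}\|\Phi\|^2$.
\end{proof}

\subsubsection{Final energy estimates: proof of Proposition \ref{prop:conv}}
If $\beta<1$ we take $\varphi=0$, $F=0$ and $r=w$, so that \eqref{eq:FW}--\eqref{eq:F} hold trivially. If $\beta=1$ we keep $\varphi$ fixed while $N\to\infty$, and afterwards let it run through the sequence of Lemma \ref{lem:scat}. In both cases, \eqref{eq:FW}--\eqref{eq:F} imply for $\|\Phi\|\le1$ that
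\begin{equation}\label{eq:pm}
\ps{(1\pm F)\Phi,H_N(1-F)\Phi}=\ps{\Phi,(T+W[(1\pm\varphi)r])\Phi}+O(N^{3/4}).
\end{equation}

\subsubsection*{Upper bound.}
Let $u$ be normalized and in the range of $\one(h\le\Lambda)$, so that $u^{\otimes N}\in\mathfrak L$. The norm of the trial state $(1-F)u^{\otimes N}$ tends to one. By \eqref{eq:pm} and Lemmas \ref{lem:limit} and \ref{lem:scat}, $\limsup e_N\le\mathcal E_{GP}^{\bar a,b}(u)$. As $\Lambda$ varies, these functions $u$ are dense among the normalized functions of the form domain of $h$. Hence
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}e_N\le e_{GP}(\bar a,b).
\end{equation}
By \eqref{eq:second} the right side is finite, and (F3) gives $\bar a+b\widehat K\ge0$.

\subsubsection*{Lower bound.}
Let $\Psi=\Psi_N$ be as in Theorem \ref{th:states}. By \eqref{eq:second} and \eqref{eq:upper}, $\|\Psi\|_T\le C$. From an arbitrary subsequence we extract one along which $e_N$ has a limit $e$ and \eqref{eq:deF} holds with some probability measure $\mu$.

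Put $L=\sqrt N$. By the pigeonhole principle, there is $E\in[\Lambda N/2,\Lambda N]$ such that $\Phi_0=\one(E-L<T\le E)\Psi$ satisfies $\|\Phi_0\|^2\le CN^{-1/2}$. We split
\[
\Psi=\Phi+\Psi',\qquad\Phi=\one(T\le E)\Psi\in\mathfrak L,\qquad\|\Psi'\|^2\le C/\Lambda .
\]
Along a further subsequence, $\Phi$ has a de Finetti measure $\nu$, which does not depend on $\varphi$.

We first show that $\Phi$ and $\Psi'$ are almost decoupled. The operator $P_Lr_NP_L$ maps the subspace $\{T\le E-L\}$ into $\{T\le E\}$, which is orthogonal to $\Psi'$. Therefore
\[
\frac2N\ps{\Psi',W[r]\Phi}=\ps{\Psi',P_Lr_NP_L\Phi_0}+\ps{\Psi',(r_N-P_Lr_NP_L)\Phi}.
\]
We estimate both terms by Lemma \ref{lem:few} and \eqref{eq:mh}. The first one is $O(\|\Phi_0\|)$. For the second one we use \eqref{eq:PL} and the third bound in \eqref{eq:2body}. The result is
\begin{equation}\label{eq:cross}
N^{-1}|\ps{\Psi',W[r]\Phi}|\le C_\Lambda N^{(\beta-1)/2}\|r\|_{6/5}+o(1),
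\end{equation}
where $C_\Lambda$ does not depend on $\varphi$.

Now let $\Xi=\Psi-(1-F)\Phi=\Psi'+F\Phi$. Completing the square,
\[
\ps{\Psi,H_N\Psi}=\ps{\Xi,H_N\Xi}+\mathrm{Re}\,\ps{(1+F)\Phi+2\Psi',H_N(1-F)\Phi}.
\]
By \eqref{eq:second} and \eqref{eq:F}, the first term is at least $-CN\|\Xi\|^2\ge-CN/\Lambda-o(N)$. For the second term we use \eqref{eq:pm}, \eqref{eq:HF}, \eqref{eq:cross} and $\ps{\Psi',T\Phi}=0$. This gives
\[
e_N\ge\frac{\ps{\Phi,(T+W[(1+\varphi)r])\Phi}}N-C_\Lambda N^{(\beta-1)/2}\|r\|_{6/5}-\frac C\Lambda-o(1).
\]
We let $N\to\infty$, using Fatou's lemma for $T$ and Lemma \ref{lem:limit} for the interaction. If $\beta=1$ we then apply Lemma \ref{lem:scat}. In both cases,
\[
e\ge\int\mathcal E_{GP}^{\bar a,b}(u)\,d\nu(u)-C/\Lambda .
\]

It remains to replace $\nu$ by $\mu$. Define
\[
\mathcal E_M(u)=\ps{u,\min(h,M)u}+\frac1{2(2\pi)^3}\int_{|k|\le M}(\bar a+b\widehat K)\,\big|\widehat{|u|^2}\big|^2dk .
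\]
This is the expectation of a bounded operator in the state $u^{\otimes2}$. Since $\bar a+b\widehat K\ge0$, it increases to $\mathcal E_{GP}^{\bar a,b}(u)$ as $M\to\infty$. From $\|\Psi-\Phi\|\le C\Lambda^{-1/2}$ we get $e\ge\int\mathcal E_M\,d\mu-C_M\Lambda^{-1/2}$. Letting $\Lambda\to\infty$ and then $M\to\infty$,
\[
e\ge\int\mathcal E_{GP}^{\bar a,b}(u)\,d\mu(u)\ge e_{GP}(\bar a,b).
\]
By \eqref{eq:upper} both inequalities are equalities. Thus $e_N\to e_{GP}(\bar a,b)$, and $\mu$ is carried by the minimizers. \qed

\subsection{Conclusion}\label{sec:concl}

After rescaling, \eqref{eq:stab} becomes $W[w]\ge-C_\eps N^{\beta-\beta_0+\eps}T-C_\eps N$. This gives \eqref{eq:second} for $\beta<\beta_0$. If $\beta=1$ and $1<\lambda<\lambda_c(w)$, then scaling and the diamagnetic inequality give $W[w]\ge-\frac N{\lambda(N-1)}T$, and \eqref{eq:second} holds again. Proposition \ref{prop:conv} now yields all the convergence statements of Theorems \ref{th:nls}, \ref{th:gp} and \ref{th:states}.

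Finally, let $\beta=1$ and $\lambda_c(w)<1$. There are $n\ge2$ and a real normalized $\phi\in C_c^\infty(\R^{3n})$ with $\int|\nabla\phi|^2+\int\sum_{i<j}w(x_i-x_j)\phi^2<0$. Place $n$ particles at the points $y+Z_j/N$, where $Z$ has law $\phi^2$ and $y$ is independent and uniform in the unit ball. Place the other $N-n$ particles independently with a fixed density $u^2$, $u\in C_c^\infty$. Let $\Psi$ be the square root of the symmetrized joint density.

Since $\Psi$ is real, the vector potential only adds $|A|^2$ to $V$. All one-particle densities are bounded and have bounded support, uniformly in $N$. As $\widehat w\in L^\infty$, the one-body potentials and the independent pairs contribute $O(N)$. By convexity of the kinetic energy, $\ps{\Psi,H_N\Psi}\le-cN^2+CN$. This completes the proof of Theorem \ref{th:gp}. \qed

\section*{Appendices}
\appendix

\section{Proof of Proposition \ref{prop:weak}: absence of bound states}\label{app:weak}

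We prove that $\sum_{i<j}v(x_i-x_j)\ge-C\sum_j(-\Delta_j)$, with $C$ independent of $n$. Let $M$ be a large number, fixed at the end. For $n\le M$ the claim follows from Sobolev's inequality, so we assume $n>M$. By density and translation invariance, it suffices to consider a smooth $\Psi$ supported in $Q_0^n$, where $Q_0=[0,2^k)^3$ and $k\in\mathbb N$.

\subsubsection*{Step 1: decomposition into cells.}
Given a configuration, start from $Q_0$ and divide a cube into its eight dyadic children whenever it has side larger than $1$ and contains more than $M$ particles. Let $Q_i$ be the final cube containing $x_i$, and let $\ell_i\ge1$ be its side. Moving each $x_i$ inside $Q_i$ does not change the procedure. Hence the cells $Q_1\times\dots\times Q_n$ form a partition of $Q_0^n$.

Replacing $|\Psi|^2$ by $|\Psi|^2+\eta$ and letting $\eta\to0$, we see that it is enough to prove
\begin{equation}\label{eq:cell}
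\sum_{i<j}\E v(X_i-X_j)\ge-C\sum_it_i,\qquad t_i=\int|\nabla_i\sqrt P|^2,
\end{equation}
when $X$ has a smooth positive density $P$ on the closure of one cell. We label the particles so that $\ell_1\le\dots\le\ell_n$.

Call a cube of the construction heavy if it contains more than $M$ particles. The minimal heavy cubes $B$ are disjoint. Let $n_B$ be their particle numbers and $\Sigma=\sum_Bn_B^2/|B|$. We claim that
\begin{equation}\label{eq:Sigma}
\sum_i\ell_i^{-3}\le C\Sigma/M .
\end{equation}
Indeed, a heavy final cube is a minimal heavy cube $B$ of side $1$, and it contributes $n_B\le n_B^2/M$. Every other final cube is a child of a heavy cube $B'$, and such children of a given $B'$ contribute at most $64M/|B'|$. Each $B'$ contains some minimal $B$, and $\sum_{B'\supset B}|B'|^{-1}\le2|B|^{-1}$. Since $n_B>M$, this proves \eqref{eq:Sigma}.

\subsubsection*{Step 2: conditioning.}
We use the mutual information $I$, as in \cite{Montanari,RaTa}. Choose $p$ uniformly in $[0,1/2]$, and let the set $S$ contain each index independently with probability $p$. For distinct $i,j\notin S$, let $\rho_i$ and $\rho_{ij}$ be the densities of $X_i$ and $(X_i,X_j)$ given $X_S=(X_l)_{l\in S}$, and put $\xi_{ij}=\sqrt{\rho_{ij}}-\sqrt{\rho_i\otimes\rho_j}$. These functions are set to zero if one of their indices is in $S$. By the chain rule for $I$,
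\[
\frac d{dp}\,\E_pI(X_i;X_{S\setminus\{i\}})=\sum_{j\ne i}\E_pI(X_i;X_j\,|\,X_{S\setminus\{i,j\}}).
\]
We integrate in $p$ and use that $\|\xi_{ij}\|_2^2$ is bounded by the relative entropy of $\rho_{ij}$ with respect to $\rho_i\otimes\rho_j$. This gives
\begin{equation}\label{eq:info}
\sum_{j\ne i}\E\|\xi_{ij}\|_2^2\le2I\big(X_i;(X_j)_{j\ne i}\big)\le C\ell_i^2t_i .
\end{equation}
For the last step, the mutual information is at most the mean relative entropy of the conditional law of $X_i$ with respect to the uniform law on $Q_i$, and we apply the logarithmic Sobolev inequality on that cube. By convexity we also have $\E\|\nabla\sqrt{\rho_i}\|_2^2\le t_i$ and $\E\|\nabla_i\xi_{ij}\|_2^2\le4t_i$.

\subsubsection*{Step 3: comparison with independent particles.}
Let $U=\ps{x}^{-7/2}\in L^1$ and $U'=\ps{x}^{-5/2}\in L^{3/2}$. Since $v^2\le CUU'$, we have for $q,q'\ge0$ and $0<\eps\le1$
\begin{equation}\label{eq:point}
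|v|\,|q'-q|\le\eps Uq+C\eps^{-1}U'(\sqrt{q'}-\sqrt q)^2 .
\end{equation}
On a cube $Q$ of side $\ell$, Sobolev's inequality gives
\begin{equation}\label{eq:sob}
\int_QU'(x-y)\xi(x)^2dx\le C\int_Q\big(|\nabla\xi|^2+\ell^{-2}\xi^2\big).
\end{equation}
Fix $i$ and let $j>i$. If $\ell_i=1$ or $\mathrm{dist}(Q_i,Q_j)\ge\ell_i$, then $U'(x_i-x_j)\le\ell_i^{-2}$ on $Q_i\times Q_j$. Otherwise $Q_j$ is not heavy, and it contains one of the $27$ dyadic cubes of side $\ell_i$ that touch $Q_i$. There are at most $27M$ such indices $j$, and for them we use \eqref{eq:sob} in the variable $x_i$. With \eqref{eq:info}, we obtain $\sum_{j>i}\E\iint U'\xi_{ij}^2\le CMt_i$.

A given pair avoids $S$ with probability $7/12$. Hence \eqref{eq:point} gives, with $\rho=\sum_i\rho_i$,
\begin{equation}\label{eq:almost}
\frac7{12}\sum_{i<j}\E v(X_i-X_j)\ge\frac12\E D_{v-\eps U}(\rho)-\frac12\sum_i\E D_v(\rho_i)-\frac{CM}\eps\sum_it_i .
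\end{equation}
By \eqref{eq:hartree} for $v$ and the bound $D_U(\rho)\le C\|\rho\|_*^2$, we can fix $\eps$ so that
\[
D_{v-\eps U}(\rho)\ge c\|\rho\|_*^2\ge c\sum_B|B|^{-1}\Big(\int_B\rho\Big)^2 .
\]
As $\E\int_B\rho=3n_B/4$, the first term on the right of \eqref{eq:almost} is at least $c\Sigma/4$.

For the second term, let $i\notin S$ and use \eqref{eq:point} with $\eps=1$, $q'=\rho_i\otimes\rho_i$ and $q=|Q_i|^{-2}$. By \eqref{eq:sob} and Poincar\'e's inequality,
\[
D_v(\rho_i)\le D_{v+U}\big(\one_{Q_i}/|Q_i|\big)+C\|\nabla\sqrt{\rho_i}\|_2^2\le C\ell_i^{-3}+C\|\nabla\sqrt{\rho_i}\|_2^2 .
\]
The last step uses $v\le w$ and $\widehat w\in L^\infty$. By \eqref{eq:Sigma}, the right side of \eqref{eq:almost} is therefore at least $(c/4-C/M)\Sigma-CM\sum_it_i$, with constants independent of $M$. Choosing $M$ large proves \eqref{eq:cell}. \qed

\section{Proof of Proposition \ref{prop:sharp}: optimal exponents}\label{app:sharp}

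\subsubsection*{A trial state.}
As for the charged Bose gas \cite{Dyson,Solovej}, the collapse is caused by Bogoliubov correlations in a droplet of negligible Hartree energy. We dilate lengths by $N^\beta$, so that the interaction becomes $\lambda w$ with $\lambda=N^\beta/(N-1)$, in units of $N^{2\beta}$. In case i) we move the factor $g$ from $w$ to $\lambda$. In both cases $\widehat w\ge0$, and $\lambda\le1$ for large $N$.

Fix a real $\chi\in C_c^\infty$ equal to $1$ on $[-1,1]^3$, and a real normalized $f\in C_c^\infty((0,1)^3)$. Note that $D_w(f)>0$. Let
\[
\phi(x)=\lambda^{-1/2}\chi(x_1/L,\,x_2/L,\,\theta x_3/L),
\]
with $\theta=1$ in case i) and $\theta=1/L$ in case ii). We choose $L$ so that $\int\phi^2=2N$. The volume $\mathcal V=L^3/\theta$ is then proportional to $\lambda N$. Let $\Gamma(x,y)=\sum_zf(x-z)f(y-z)$, where the sum runs over the $z\in\mathbb Z^3$ with $z+[0,1]^3\subset[-L,L]^2\times[-L/\theta,L/\theta]$. The number of such $z$ is of order $\mathcal V$.

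In Fock space, squeeze each mode $f(\cdot-z)$ with a parameter $0<\sigma\le1$, and then displace the state by $\phi$. This gives a quasi-free state with mean $\phi$ and truncated two-point functions $\gamma=\sinh^2(\sigma)\Gamma$ and $\alpha=-\sinh(\sigma)\cosh(\sigma)\Gamma$. Its particle number has mean $2N+O(\mathcal V)$ and variance $O(N)$. By Wick's rule, its two-particle density is
\[
\varrho(x)\varrho(y)+2\phi(x)\phi(y)(\gamma+\alpha)(x,y)+\gamma(x,y)^2+\alpha(x,y)^2,\qquad\varrho(x)=\phi(x)^2+\gamma(x,x).
\]
We have $\gamma+\alpha=-e^{-\sigma}\sinh(\sigma)\Gamma$, and $\lambda\phi(x)\phi(y)=1$ on the support of $\Gamma$. With $C_0$ as in (F1), it follows that
\begin{equation}\label{eq:bog}
\Big\langle4C_0\sum_j(-\Delta_j)+\lambda\sum_{i<j}w(x_i-x_j)\Big\rangle\le\mathcal V\Big(-c\sigma+C\sigma^2+\frac C{\lambda L^2}\Big)+\lambda D_w(\phi^2).
\end{equation}
We fix $\sigma$ so small that $-c\sigma+C\sigma^2<0$.

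In case i) we have $\widehat w(k)\le C|k|^2$. Hence $\lambda D_w(\phi^2)\le C\mathcal V/(\lambda L^2)$, and
\[
(\lambda L^2)^{-1}\le Cg^{-5/3}N^{1-5\beta/3}.
\]
In case ii), \eqref{eq:wdip} gives $\widehat w(k)\le C(|k_3|/|(k_1,k_2)|)^{2-\eps}$ for $0<\eps<1$. Hence $\lambda D_w(\phi^2)\le C_\eps\mathcal V/(\lambda L^{2-\eps})$, and
\[
(\lambda L^{2-\eps})^{-1}\le CN^{1-3\beta/2+\eps}.
\]
Under the stated conditions on $\beta$ and $g$, the right side of \eqref{eq:bog} is thus at most $-cN^\beta$ for large $N$.

\subsubsection*{Fixing the particle number.}
In the original variables the state is supported in the unit ball. By averaging over translations of length at most one, we find a translate with $\ps{\sum_jV(x_j)}\le CN$. By (F1), the operator $\mathbb H=4\sum_jh_j+(N-1)^{-1}\sum_{i<j}w_N(x_i-x_j)$ on Fock space then has expectation at most $-cN^{3\beta}$.

On the $n$-particle sector, classical stability gives $\mathbb H\ge-CN^{3\beta-1}n$. By Chebyshev's inequality, the sectors with $n\notin[N,3N]$ contribute at least $-CN^{3\beta-1}$. So for some $n\in[N,3N]$ there is an $n$-particle state with $\ps{\mathbb H}\le-cN^{3\beta}$. We use its $N$-particle density matrix as a trial state for $H_N$. With $\kappa=(n-1)/(N-1)\in[1,4]$,
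\[
\kappa e_N\le\kappa\ps{h_1}+\frac\kappa2\ps{w_N(x_1-x_2)}\le\frac{\ps{\mathbb H}}n\le-cN^{3\beta-1}.
\]
This proves both statements of collapse.

\subsubsection*{Convergence for $w_{dip}$ and $\beta<2/3$.}
As in Section \ref{sec:concl}, it suffices to prove \eqref{eq:stab} with $\beta_0=2/3$. We use the notation of \eqref{eq:two}, put $D=D_w(\rho)$, and claim that
\begin{equation}\label{eq:interp}
\|\rho\|_2^2\le Ct\,(D^{1/3}+t).
\end{equation}
Ledoux's inequality \cite{Ledoux} states that $\|u\|_4^2\le C\|\nabla u\|_2\sup_{\ell>0}\ell\|e^{\ell^2\Delta}u\|_\infty$. Take a Schwartz function $\zeta\ge e^{-|x|^2/4}$ with $\widehat\zeta$ supported in the unit ball. A multiple of the convolution of this Gaussian with a non-negative, even, band-limited Schwartz function will do. Taking $u=\sqrt\rho$ and using Jensen's inequality, we get
\[
\|\rho\|_2^2\le Ct\sup_{\ell>0}\|q_\ell\|_\infty,\qquad q_\ell=\ell^{-1}\zeta(\cdot/\ell)\star\rho .
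\]
For $\ell\le1$ we have $q_\ell\le C\ell\|\rho\|_3\le Ct$. For $\ell\ge1$, on every line parallel to $e_3$,
\[
\int q_\ell\,dx_3\le C,\qquad\int|\partial_3q_\ell|^2dx_3\le C\ell^2\int_{|k|\le1/\ell}k_3^2|\widehat\rho(k)|^2dk\le CD .
\]
Here we used Plancherel's identity in $x_3$, the Cauchy-Schwarz inequality in $(k_1,k_2)$, and \eqref{eq:wdip}. Therefore $q_\ell^{3/2}\le\frac32\int q_\ell^{1/2}|\partial_3q_\ell|\,dx_3\le CD^{1/2}$, which proves \eqref{eq:interp}.

Inserting \eqref{eq:interp} in \eqref{eq:two} and minimizing over $D\ge0$ gives $J\ge-C(t\delta)^{3/5}-Ct\delta^{1/2}-C\delta-CN^{-3}$. Interpolating with $J\ge-C/N$, we obtain
\[
J\ge-CN^{-1/6}(t\delta)^{1/2}-CN^{-1/3}t^{2/3}\delta^{1/3}-C\delta-CN^{-3}.
\]
By \eqref{eq:means}, $\E J\ge-CN^{-2/3}(\log N)\,\tau-CN^{-3}$, as required. \qed

\end{document}
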